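\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\mad}{\operatorname{mad}}
\newcommand{\pchi}{\vec{\chi}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{\Large Proper Orientations, Bounded Defect and the Heawood Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and Lu [arXiv:2609.30315] showed that the proper orientation number satisfies $\pchi(G)\le k+\floor{48D/5}+8$ whenever $G$ has maximum average degree at most $2k$ and a $3$-coloring with defect $D$. They deduced the bound $O(\sqrt\gamma)$ for graphs of Euler genus $\gamma$, conjectured by Chen, Mohar and Wu. We improve both results. Under the same hypotheses we prove
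$$
   \pchi(G)\le k+8D+7+\ceil{\frac{2D+2}{9}}.
$$
For colorings with any number $s\ge2$ of parts we obtain $\pchi(G)\le k+(4s-3)(D+1)-1$. For surfaces we determine the answer up to an additive constant: the largest proper orientation number of a graph of Euler genus at most $\gamma$ lies between $H(\gamma)+5$ and $H(\gamma)+18$, where $H(\gamma)$ is the Heawood number. In particular, it equals $\sqrt{6\gamma}+O(1)$.
\end{abstract}

\section{Introduction}

We consider finite simple graphs. The neighborhood of a vertex $v$ is $N(v)$, and $[a,b]$ is the set of integers from $a$ to $b$. An orientation is \emph{proper} if adjacent vertices have different outdegrees. The least possible maximum outdegree in a proper orientation of $G$ is the \emph{proper orientation number} $\pchi(G)$. The existence of proper orientations is due to Borowiecki, Grytczuk and Pil\'sniak~\cite{BGP}, and the parameter was first studied by Ahadi and Dehghan~\cite{AD}. It is at least $\chi(G)-1$ and at least $\ceil{\mad(G)/2}$, where $\mad(G)$ is the largest average degree of a subgraph of $G$.

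Chen, Mohar and Wu~\cite{CMW} showed that $\pchi(G)-\ceil{\mad(G)/2}$ is at most $3$ for bipartite graphs and is $O(r\log r/\log\log r)$ for $r$-colorable graphs. They asked for a bound linear in $r$~\cite[Question~7.3]{CMW}. Wang, Wang and Yu~\cite{WWY} obtained the bound $7$ for $r=3$ and found $r$-colorable graphs for which the difference is at least $\floor{5r/2}-2$.

An \emph{$s$-coloring with defect $D$} is a partition of $V(G)$ into sets $V_1,\ldots,V_s$ that induce subgraphs of maximum degree at most $D$. Wu and Lu~\cite[Theorem~1.1]{WL} proved that a graph with $\mad(G)\le2k$ and a $3$-coloring with defect $D$ satisfies
\begin{equation}
   \pchi(G)\le k+9D+6+\floor{\frac32\ceil{\frac{2D+2}{5}}}.
   \label{eq:WL}
\end{equation}
They also showed that, for $D\ge1$, the term added to $k$ cannot be smaller than $6D+5$~\cite[Theorem~1.2]{WL}. Our first result lowers the coefficient of $D$ from $48/5$ to $74/9$.

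\begin{theorem}\label{thm:three}
Let $k,D\in\mathbb Z_{\ge0}$. If $\mad(G)\le2k$ and $G$ has a $3$-coloring with defect $D$, then $\pchi(G)\le k+8D+7+\ceil{(2D+2)/9}$.
\end{theorem}

This agrees with \eqref{eq:WL} for $D=1$ and is smaller for every $D\ge2$. For $D=0$ it is larger by one. The method also applies to any number of parts.

\begin{theorem}\label{thm:many}
Let $k,D\in\mathbb Z_{\ge0}$ and $s\ge2$. If $\mad(G)\le2k$ and $G$ has an $s$-coloring with defect $D$, then $\pchi(G)\le k+(4s-3)(D+1)-1$.
\end{theorem}

In both theorems the orientation can be computed from the coloring in polynomial time. The case $D=0$ of Theorem~\ref{thm:many} reads $\pchi(G)\le\ceil{\mad(G)/2}+4\chi(G)-4$, a linear bound as asked for in~\cite{CMW}.

Chen, Mohar and Wu~\cite[Conjecture~7.4]{CMW} conjectured that $\pchi$ grows at most like the square root of the genus. Wu and Lu~\cite[Theorem~1.4]{WL} confirmed this by combining \eqref{eq:WL} with a defective-coloring theorem of Woodall. Their bound for Euler genus $\gamma$ is $(96/5+\sqrt6/2)\sqrt\gamma+O(1)$, with leading constant about $20.4$. We show that the correct constant is $\sqrt6$ and that the error term is bounded. Let
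\[
   H(\gamma)=\floor{\frac{7+\sqrt{1+24\gamma}}2}
\]
be the Heawood number.

\begin{theorem}\label{thm:surface}
Let $\gamma\in\mathbb Z_{\ge0}$. Every graph $G$ of Euler genus at most $\gamma$ satisfies $\pchi(G)\le H(\gamma)+18$, and some such graph satisfies $\pchi(G)\ge H(\gamma)+5$.
\end{theorem}

We work in the framework of Chen, Mohar and Wu~\cite[Sections~2 and~3]{CMW}, who introduced potential outdegrees, partial fractional orientations and the use of weighted independent sets to assign outdegrees from the top down. From Wu and Lu~\cite[Section~3]{WL} we take the capping of a defect part, and the observation that a vertex can be blocked by its own part at most $D$ times.

Two ingredients are new. The first replaces the matching arguments of~\cite{CMW,WWY,WL}: a selected vertex takes at least half of every incident edge, and a quantity that we call the reserve controls the effect on the vertices that are still waiting. The second, used for surfaces, is an edge count in the core of the graph. It needs no defective coloring.

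Section~2 sets up the orientation process and Section~3 studies the reserve. Theorems~\ref{thm:three} and~\ref{thm:many} are proved in Section~4, and Theorem~\ref{thm:surface} in Section~5.

\section{Orientation tools}

Fix a graph $G$ and an integer $M\ge0$, the intended bound on the outdegrees.

\begin{definition}\label{def:state}
A \emph{state at level $j$}, where $j\in[-1,M]$, consists of a set $U$ of \emph{unsettled} vertices and, for every edge $uv$ with at least one settled end, nonnegative \emph{shares} $p(u,v)$ and $p(v,u)$ with sum $1$. We require that the \emph{value} $\sum_{v\in N(u)}p(u,v)$ of each settled vertex $u$ be an integer in $[j+1,M]$, and that adjacent settled vertices have different values.

For $v\in U$, put
\[
   \ell(v)=\sum_{u\in N(v)\setminus U}p(v,u),\qquad
   d(v)=|N(v)\cap U|,\qquad
   g(v)=\ell(v)+d(v)-j.
\]
We call $\ell(v)$ the \emph{load} and $g(v)$ the \emph{gap} of $v$. An unsettled vertex is \emph{active} if its gap is nonnegative and \emph{heavy} if its gap is positive. The state is \emph{normal} if every negative gap is an integer.
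\end{definition}

Every construction starts from the normal state at level $M$ with $U=V(G)$.

\begin{lemma}[Hakimi~\cite{Hakimi}]\label{lem:hakimi}
If $k\in\mathbb Z_{\ge0}$ and $\mad(G)\le2k$, then $G$ has an orientation with all outdegrees at most $k$.
\end{lemma}

\begin{lemma}[{Rounding; cf.~\cite[Lemma~3.1]{CMW}}]\label{lem:rounding}
The shares of any state can be changed so that the state becomes normal, no value changes, every load stays between the floor and the ceiling of the original load, and no heavy vertex gains load. Moreover, if there is a state with $U=\varnothing$, then $\pchi(G)\le M$.
\end{lemma}

\begin{proof}
Call an edge fractional if its shares are not integers. To \emph{shift} along a path or cycle $v_0v_1\cdots v_m$ of fractional edges, increase all $p(v_{i-1},v_i)$ and decrease all $p(v_i,v_{i-1})$ by the same amount. Shifting along a cycle changes no load or value, so we may assume that the fractional edges form a forest. The shares of a leaf of this forest have a nonintegral sum, so every leaf is unsettled. If $U=\varnothing$, there is therefore no fractional edge, and the shares define a proper orientation whose outdegrees are the values.

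Suppose that $v\in U$ has a negative nonintegral gap. Then $v$ is joined in the forest to a leaf $w\ne v$. Shift along this path, raising $\ell(v)$ and lowering $\ell(w)$, until one of these two loads or a share on the path becomes an integer. This reduces the total number of fractional edges and nonintegral loads. Repeating the step gives the required state.
\end{proof}

\begin{definition}\label{def:round}
A \emph{round} starts from a normal state at level $j\ge0$. We choose an independent set $A$ of active vertices and assign shares to the edges between $A$ and $U\setminus A$ so that every vertex of $A$ gets value $j$. We then settle $A$, pass to level $j-1$, and apply Lemma~\ref{lem:rounding}. A vertex $a\in A$ \emph{takes} the edge $av$ if it is assigned the share $p(a,v)=1$.
\end{definition}

When we describe a round, the edges of $a\in A$ are its $d(a)$ edges to unsettled vertices. If $g(a)=0$, then $a$ takes all of them. For a heavy vertex $a$ we only prescribe lower bounds on its shares. The prescription is \emph{feasible} if $\ell(a)$ plus the sum of these bounds is at most $j$. Since $\ell(a)+d(a)\ge j$, the shares can then be raised to give value exactly $j$. If all previous shares and all lower bounds are integers, we choose integral shares.

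Primes denote quantities after a round, and $p(a,v)$ denotes the share assigned before rounding. Rounding creates no heavy vertex and adds no load to a heavy vertex. Hence, if $v$ is heavy after a round, then
\begin{equation}
   0<g'(v)\le g(v)+1-\sum_{a\in N(v)\cap A}p(a,v).
   \label{eq:gap}
\end{equation}
We use two consequences repeatedly. Such a vertex $v$ was active before the round, by normality. If the sum in \eqref{eq:gap} is at least $1$, then $v$ was already heavy.

\section{Bounded-defect lemmas}

Fix an orientation $Q_0$ of $G$, the \emph{base orientation}, and an ordered partition $(V_1,\ldots,V_s)$ of $V(G)$. We write $u\to v$ for an arc of $Q_0$, and we say that the vertices of $V_i$ have \emph{rank} $i$. Up to and including Corollary~\ref{cor:completion}, the orientation and the partition are arbitrary.

\begin{definition}\label{def:reserve}
Let $v\in U$. Among the unsettled neighbors $u$ of $v$, let $d^+(v)$ count those with $v\to u$, let $e(v)$ count those of the same rank as $v$, and let $b(v)$ count those of larger rank with $u\to v$. Let $\omega(v)$ be the largest size of a clique formed by unsettled neighbors of smaller rank. The \emph{reserve} of $v$ is
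\begin{align*}
   \sigma(v)&=2j-2\ell(v)-d(v)-d^+(v)-e(v)\\
            &=j-g(v)-\ell(v)-d^+(v)-e(v).
\end{align*}
The vertex $v$ is \emph{safe} if $\sigma(v)\ge b(v)+\omega(v)$.

A round is \emph{regular} if every $a\in A$ takes the edges counted by $d^+(a)$ or $e(a)$. It is \emph{fair} if, in addition, $A$ is a maximal independent set of active vertices and every $a\in A$ has share at least $1/2$ on each of its edges.
\end{definition}

Note that $b(v)$ and $\omega(v)$ never increase. The following two prescriptions for a heavy vertex $a$ meet the conditions on shares in a fair round.
\begin{enumerate}[label=(R\arabic*)]
\item\label{rule:reserve} The vertex $a$ takes the edges required by regularity and $m$ further chosen edges, where $0\le m\le\sigma(a)$. It has share at least $1/2$ on the rest. This is feasible because
\[
   \ell(a)+\tfrac12\bigl(d(a)+d^+(a)+e(a)+m\bigr)=j-\tfrac12\bigl(\sigma(a)-m\bigr)\le j.
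\]
\item\label{rule:force} If $b(a)\ge2g(a)$, then $a$ has share at least $1/2$ on the edges counted by $b(a)$ and takes the rest. This is feasible because $\ell(a)+d(a)-b(a)/2=j+g(a)-b(a)/2\le j$.
\end{enumerate}

\begin{lemma}[Change of reserve]\label{lem:fair}
Let $v$ be heavy after a fair round. For $a\in N(v)\cap A$, put $\tau(a)=2$ if $a$ and $v$ have the same rank. Otherwise put $\tau(a)=1$ if $a\to v$, and $\tau(a)=2p(a,v)$ if $v\to a$. Then $\tau(a)\ge1$ in all cases, and
\begin{equation}
   \sigma'(v)\ge\sigma(v)-2+\sum_{a\in N(v)\cap A}\tau(a).
   \label{eq:reserve}
\end{equation}
In particular:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{item:any} $\sigma'(v)\ge\sigma(v)-1$ and $g'(v)\le g(v)+1/2$;
\item\label{item:own} if $v$ has a neighbor of its own rank in $A$, then $\sigma'(v)\ge\sigma(v)$ and $g'(v)\le g(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lowering the level reduces $\sigma(v)$ by $2$. Settling a neighbor $a$ raises $\ell(v)$ by $1-p(a,v)$ and lowers $d(v)$ by one, which adds $2p(a,v)-1$ to the reserve. One more unit is added if $v\to a$, and one more if the ranks are equal. By regularity, $p(a,v)=1$ if $a\to v$ or the ranks are equal. Rounding does not increase $\ell(v)$, so \eqref{eq:reserve} follows. Since $v$ was active, it has a neighbor in $A$. Now \eqref{eq:gap} and \eqref{eq:reserve} give~\ref{item:any} and~\ref{item:own}.
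\end{proof}

The next lemma keeps safe vertices safe while making progress on the unsafe vertices of one part.

\begin{lemma}[Protected round]\label{lem:protected}
Let $t\in[1,s]$, and consider a normal state at level $j\ge0$ in which
\begin{itemize}
\item every heavy vertex of rank less than $t$ is safe;
\item every heavy vertex $v$ of rank $t$ is safe or satisfies $b(v)\ge2g(v)$;
\item every heavy vertex of rank greater than $t$ has nonnegative reserve.
\end{itemize}
Then there is a fair round with the following property. If a vertex $v$ of rank at most $t$ is heavy after the round, then it was heavy before. If it was safe, it remains safe. If it was unsafe, it has a neighbor in $A\cap V_t$.
\end{lemma}

\begin{proof}
Let $W$ be the set of active vertices of rank at most $t$, and let $F$ be a maximal independent set of unsafe heavy vertices in $V_t$. Choose an independent set $B$ with $F\subseteq B\subseteq W$ of maximum size. Subject to this, maximize the sum of the ranks of its heavy vertices. Extend $B$ to a maximal independent set $A$ of active vertices. Every vertex of $W\setminus B$ has a neighbor in $B$, so the vertices of $A\setminus B$ have rank greater than $t$. By the maximality of $F$, every heavy vertex of $B\setminus F$ is safe.

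For $a\in B$, let $P(a)$ be the set of vertices of $W\setminus B$ whose only neighbor in $B$ is $a$. If $a\notin F$, then $P(a)$ is a clique, since otherwise we could replace $a$ by two vertices. Furthermore, no heavy vertex of $P(a)$ has larger rank than $a$. This is clear for $a\in F$. For $a\notin F$, replacing $a$ by such a vertex would increase the sum of ranks.

Use~\ref{rule:force} on $F$, and use~\ref{rule:reserve} with $m=0$ on the heavy vertices of $A\setminus B$. For a heavy vertex $a\in B\setminus F$, use~\ref{rule:reserve} and choose the edges counted by $b(a)$ together with the edges to the vertices of smaller rank in $P(a)$. There are at most $b(a)+\omega(a)\le\sigma(a)$ of these. The round is fair, and every $a\in B$ takes all its edges to $P(a)$.

Let $v$ have rank at most $t$ and be heavy after the round. Then $v\in W\setminus B$. Either $v$ has two neighbors in $B$, or $v\in P(a)$ for some $a\in B$. In both cases the sum in \eqref{eq:gap} is at least $1$, so $v$ was heavy.

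We show that $\sigma(v)-b(v)$ does not decrease. If $v$ has two neighbors in $B$, this follows from \eqref{eq:reserve}. Suppose that $v\in P(a)$, so that $p(a,v)=1$ and the rank of $a$ is at least that of $v$. If the ranks are equal or $v\to a$, then $\tau(a)=2$. Otherwise $a$ is counted by $b(v)$, so $b(v)$ drops by at least one while $\sigma(v)$ drops by at most one. Hence $v$ remains safe if it was safe. If $v$ was unsafe, it has a neighbor in $F$.
\end{proof}

The greedy completion of~\cite[Lemma~3.2]{CMW} applies when no vertex is heavy. It is enough that the heavy vertices be safe.

\begin{corollary}[Completion]\label{cor:completion}
If there is a normal state in which every heavy vertex is safe, then $\pchi(G)\le M$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:protected} with $t=s$ until level $-1$ is reached. All heavy vertices are then still safe. At level $-1$, an unsettled vertex would be heavy and would have negative reserve. Hence $U=\varnothing$, and Lemma~\ref{lem:rounding} applies.
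\end{proof}

For the rest of this section and throughout Section~4, the partition has defect $D$, we put $h=D+1$, and $Q_0$ has all outdegrees at most $k$, as provided by Lemma~\ref{lem:hakimi}. Each part is $h$-colorable, so
\begin{equation}
   \omega(v)\le(i-1)h\qquad(v\in V_i\cap U).
   \label{eq:omega}
\end{equation}
All rounds will be regular. A regular round adds load to $v$ only along arcs $v\to a$ with $a\in A$. It therefore preserves the inequality $\ell(v)\le k-d^+(v)$, which survives rounding because its right side is an integer. Define the \emph{height} of a state at level $j$ to be $z=j-k-D$. Since $e(v)\le D$, we always have
\begin{equation}
   \sigma(v)\ge z-g(v)\qquad(v\in U).
   \label{eq:height}
\end{equation}

\begin{lemma}[{Capping; cf.~\cite[Lemma~3.1]{WL}}]\label{lem:capping}
Suppose that, in each of $h$ consecutive regular rounds, $A$ contains a maximal independent set of the active vertices of $V_i$. Then no vertex of $V_i$ is heavy afterwards.
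\end{lemma}

\begin{proof}
If $v\in V_i$ is heavy after one of these rounds, then it was active and has a neighbor in $A\cap V_i$. This neighbor takes the edge to $v$, so $v$ was heavy before the round. A vertex that is heavy at the end would thus have $h>D$ neighbors in $V_i$.
\end{proof}

To \emph{cap} $V_i$ is to perform $h$ such rounds with $A\subseteq V_i$, prescribing only regularity. This is feasible at nonnegative heights, since $\ell(a)+d^+(a)+e(a)\le k+D$. By \eqref{eq:gap}, capping raises the positive part of any gap by at most $h$.

\section{The upper bounds}

We begin with the general bound, whose proof is shorter.

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $M=k+(4s-3)h-1$, so that the initial height is $(4s-4)h$. Cap $V_s$ first, then $V_2,\ldots,V_{s-1}$ in this order, and $V_1$ last. The height is now $(3s-4)h$, and no vertex of $V_1$ is heavy. For $i\ge2$, the gaps in $V_i$ are at most $\Gamma_i$, where $\Gamma_s=(s-1)h$ and $\Gamma_i=(s-i)h$ for $2\le i<s$.

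After any $n$ further fair rounds, every active vertex $v\in V_i$ with $i\ge2$ satisfies
\begin{equation}
   \sigma(v)\ge(3s-4)h-\Gamma_i-n,\qquad g(v)\le\Gamma_i+n/2.
   \label{eq:waiting}
\end{equation}
Indeed, this follows from \eqref{eq:height} if $n=0$ or $g(v)=0$, and otherwise by induction from Lemma~\ref{lem:fair}\ref{item:any}. In particular, all these vertices satisfy
\begin{equation}
   \sigma(v)\ge(s-1)h\qquad\text{as long as }n\le(s-2)h.
   \label{eq:last}
\end{equation}

For $t=2,\ldots,s-1$ in turn, we apply Lemma~\ref{lem:protected} in a block of $h$ rounds. We show by induction that this is possible and that all heavy vertices of rank at most $t$ are safe after block $t$. The first hypothesis of the lemma holds at the start of the block and is preserved by each round. The third holds by \eqref{eq:last}.

To check the second, note that block $t$ starts at $n=(t-2)h$. At that time \eqref{eq:waiting} and \eqref{eq:omega} give, for every heavy $v\in V_t$,
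\[
   \sigma(v)-2g(v)\ge(3s-4)h-3(s-t)h-2(t-2)h=th\ge\omega(v).
\]
Suppose that $v\in V_t$ is heavy and unsafe at some point of the block. Then it was heavy and unsafe in all earlier rounds of the block, and in each of them it had a neighbor in $A\cap V_t$. By Lemma~\ref{lem:fair}\ref{item:own}, the last inequality still holds. Hence $b(v)>\sigma(v)-\omega(v)\ge2g(v)$, as required. Since $v$ has at most $D$ neighbors in $V_t$, no such vertex remains after $h$ rounds.

After the last block, $n=(s-2)h$. A heavy vertex $v\in V_s$ has $b(v)=0$, so it is safe by \eqref{eq:omega} and \eqref{eq:last}. Corollary~\ref{cor:completion} gives $\pchi(G)\le M$.
\end{proof}

For three parts we save levels by capping the first part twice. The second capping uses shares of at least $2/3$, so it creates only small gaps in the other parts.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Put $c=\ceil{2h/9}$ and $M=k+8h+c-1$. The initial height is $7h+c$. Cap $V_1$, $V_2$ and $V_3$ in this order. The height becomes $4h+c$, and the gaps in the three parts are at most $2h$, $h$ and $0$, respectively. All further rounds will be fair. By \eqref{eq:height}, Lemma~\ref{lem:fair}\ref{item:any} and induction, from now on
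\begin{equation}
   \sigma(v)\ge z\qquad\text{for every active }v\in V_3.
   \label{eq:third}
\end{equation}

\smallskip
\noindent\emph{The first block.} We perform $h$ rounds. In each, choose a maximal independent set of the active vertices of $V_1$ and extend it to a maximal independent set $A$ of active vertices. Every $a\in A$ takes the edges required by regularity and has share at least $2/3$ on its other edges. There are at least $d(a)-d^+(a)-e(a)=\sigma(a)+2g(a)$ other edges, and feasibility requires at least $3g(a)$ of them. Thus it suffices that $\sigma(a)\ge g(a)$.

We claim that, after $n\le h$ of these rounds, every active vertex $v$ satisfies
\begin{equation}
\begin{aligned}
   &\sigma(v)\ge g(v) &&\text{if }v\in V_1,\\
   &\sigma(v)\ge3h+c-n\quad\text{and}\quad\sigma(v)-2g(v)\ge h+c-4n/3 &&\text{if }v\in V_2,\\
   &g(v)\le n/2 &&\text{if }v\in V_3.
\end{aligned}
\label{eq:first-block}
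\end{equation}
These bounds imply $\sigma(v)\ge g(v)$ in every part: add the two inequalities for $V_2$, and use \eqref{eq:third} for $V_3$. So they make the next round feasible.

If $n=0$ or $g(v)=0$, then \eqref{eq:first-block} follows from \eqref{eq:height}. Let $v$ be heavy after a round. For $v\in V_1$, apply Lemma~\ref{lem:fair}\ref{item:own}. The bound for $V_3$ and the first bound for $V_2$ follow from Lemma~\ref{lem:fair}\ref{item:any}. For the remaining bound, take a neighbor $a\in A$ of $v$. If $a$ takes $av$, then $\sigma(v)-2g(v)$ drops by at most $1$. Otherwise $v\to a$, and by \eqref{eq:gap} and \eqref{eq:reserve} it drops by at most $4(1-p(a,v))\le4/3$. This proves the claim.

The height is now $3h+c$. By Lemma~\ref{lem:capping}, no vertex of $V_1$ is heavy. Every heavy vertex $v\in V_2$ satisfies
\begin{equation}
   \sigma(v)\ge2h,\qquad \sigma(v)-2g(v)\ge c-h/3.
   \label{eq:second}
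\end{equation}

\smallskip
\noindent\emph{The second block.} We perform $h+c$ rounds, keeping \eqref{eq:second} and keeping $V_1$ free of heavy vertices. The choice of $A$ adapts the weighted exchange of~\cite[Lemma~3.5]{CMW} and~\cite[Lemma~3.2]{WL}.

Let $F$ be a maximal independent set among the heavy vertices $v\in V_2$ with $b(v)\ge2g(v)$. Let $W$ be the set of active vertices in $V_1\cup V_2$. Give weight $5$ to the heavy vertices of $W$ and weight $2$ to the others. Choose an independent set $B$ of maximum weight with $F\subseteq B\subseteq W$, and extend it to a maximal independent set $A$ of active vertices. Every vertex of $W\setminus B$ has a neighbor in $B$, so $A\setminus B\subseteq V_3$.

For a heavy vertex $a\in B\setminus F$, let $P(a)$ be the set of vertices of $W\cap V_1$ whose only neighbor in $B$ is $a$. Three pairwise nonadjacent vertices of $P(a)$ could replace $a$ and increase the weight. As $G[V_1]$ is $h$-colorable, it follows that $|P(a)|\le2h\le\sigma(a)$. Use~\ref{rule:reserve} on $a$, choosing the edges to $P(a)$. Use~\ref{rule:force} on $F$. On the heavy vertices of $A\setminus B$ use~\ref{rule:reserve} with $m=0$, which \eqref{eq:third} allows. The round is fair.

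If a vertex of $W\setminus B$ has exactly one neighbor in $B$, then that neighbor takes the edge between them. Hence the sum in \eqref{eq:gap} is at least $1$ for every vertex of $W\setminus B$, and no new heavy vertex appears in $V_1\cup V_2$. For a vertex $v\in V_2$ that is still heavy after the round, there are two cases.
\begin{enumerate}[label=(\alph*)]
\item\label{case:own} The vertex $v$ has a neighbor in $B\cap V_2$. Then $\sigma'(v)\ge\sigma(v)$ and $g'(v)\le g(v)$.
\item\label{case:three} All neighbors of $v$ in $B$ lie in $V_1$. They have weight $2$ and lie outside $F$, so there are at least three of them; otherwise $v$ could replace them. They have gap zero and take all their edges. Hence $\sigma'(v)\ge\sigma(v)+1$ and $g'(v)\le g(v)-2$. Moreover, $b(v)<2g(v)$, by the maximality of $F$.
\end{enumerate}
In particular, \eqref{eq:second} is preserved.

Suppose that $v\in V_2$ is heavy and unsafe at the end of the block. Then $\sigma(v)<b(v)+h$ by \eqref{eq:omega}. The same inequality held throughout the block, since $\sigma(v)$ did not decrease and $b(v)$ did not increase. Case~\ref{case:own} occurred at most $h-1$ times, so case~\ref{case:three} occurred at least $c+1$ times. Each occurrence of~\ref{case:three} raised $\sigma(v)-2g(v)$ by at least $5$. Just before the last one we therefore had
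\[
   \sigma(v)-b(v)>\sigma(v)-2g(v)\ge c-h/3+5c\ge h,
\]
a contradiction. Thus every heavy vertex of $V_2$ is safe.

The height is now $2h$. A heavy vertex $v\in V_3$ has $b(v)=0$, so it is safe by \eqref{eq:omega} and \eqref{eq:third}. Corollary~\ref{cor:completion} gives $\pchi(G)\le M=k+8D+7+c$.
\end{proof}

Both proofs are algorithmic. We may assume that $k$, $D$ and $s$ are at most $|V(G)|+3$, so the number of rounds is polynomial, and $Q_0$ is found by maximum flow. The optimality of $B$ was used only against exchanges that add and remove at most three vertices each. A local optimum for these exchanges therefore suffices, and it is reached after polynomially many steps. Finally, all shares can be kept multiples of $1/6$, also during rounding.

\section{Graphs on surfaces}

\subsection{Graphs with a small core}

The \emph{$(\delta+1)$-core} of $G$ is the vertex set that remains after vertices of degree at most $\delta$ have been deleted for as long as possible. It may be empty.

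\begin{theorem}\label{thm:core}
Let $n>\delta\ge0$ be integers, and let $K$ be the $(\delta+1)$-core of $G$. If
\[
   2|E(G[K])|-\delta|K|<(n+1)(n-\delta),
\]
then $\pchi(G)\le n+3\delta$.
\end{theorem}

\begin{proof}
Let $M=n+3\delta$. Write the current level as $j=i+3\delta+1$, so that initially $i=n-1$. We descend to level $3\delta$ in two steps, using only integral shares, and then apply Corollary~\ref{cor:completion}.

\smallskip
\noindent\emph{Step 1.} In this step only vertices of $K$ are settled. For $v\in K\cap U$, put $\kappa(v)=\ell(v)+|N(v)\cap K\cap U|$. Settling a neighbor $a$ lowers $\kappa(v)$ by $p(a,v)$. Let
\[
   R=\{v\in K\cap U:\kappa(v)>\delta\},\qquad
   \Psi=\sum_{v\in R}\bigl(\kappa(v)-\delta\bigr).
\]
We maintain two conditions, both of which hold initially.
\begin{enumerate}[label=(S\arabic*)]
\item\label{inv:load} Every heavy vertex $v\in K$ satisfies $\ell(v)=0$ or $\kappa(v)\le i$.
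\item\label{inv:count} $\Psi<(i+2)(i+1-\delta)$.
\end{enumerate}
Condition~\ref{inv:count} cannot hold for $i=\delta-1$, so $i\ge\delta$ throughout this step.

Suppose that some heavy vertex $x\in R$ has at least $i+1$ neighbors in $R$. Let $A$ be a maximal independent set of the active vertices of $K$ with $x\in A$. If $a\in A$ and $\kappa(a)\le j$, then $a$ takes all its edges to $K\cap U$. If $\kappa(a)>j$, then $a$ is heavy and $\ell(a)=0$ by~\ref{inv:load}. In this case $a$ takes the edges to the $j$ neighbors in $K\cap U$ with the largest values of $\kappa$.

In both cases, $a$ takes its edge to every neighbor $v\in K\cap U$ with $\kappa(v)\ge i$. Otherwise $a$ would have at least $j+1$ such neighbors, and
\[
   \Psi\ge(j+1)(i-\delta)+(j+1-\delta)\ge(i+2)(i-\delta)+(i+2),
\]
contrary to~\ref{inv:count}.

To verify~\ref{inv:load} for $i-1$, let $v\in K$ be heavy after the round with $\kappa'(v)\ge i$. Then $v$ was active, so it has a neighbor in $A$, and all its neighbors in $A$ took their edges to $v$. Hence $v$ was heavy, $\kappa(v)>i$, and $\ell'(v)=\ell(v)=0$.

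To verify~\ref{inv:count}, note that $x$ contributed at least $i+1-\delta$ to $\Psi$. Since $j\ge i+1$, it also took at least $i+1$ edges to other vertices of $R$. Therefore
\[
   \Psi'<(i+2)(i+1-\delta)-(2i+2-\delta)=(i+1)(i-\delta).
\]
We repeat such rounds until no vertex $x$ as above exists.

\smallskip
\noindent\emph{Step 2.} From now on, keep the set $R$ fixed. Order the unsettled vertices as follows: first $R$, then the rest of $K\cap U$, and then $V(G)\setminus K$ in reverse order of deletion. For $v\in U$, let $q(v)$ count the unsettled neighbors of $v$ that lie in $R$ or precede $v$. Then
\begin{align}
   \ell(v)+q(v)&\le i &&\text{for every heavy }v\in R,\label{eq:inside}\\
   \ell(v)+q(v)&\le\delta &&\text{for every }v\in U\setminus R.\label{eq:outside}
\end{align}
Here \eqref{eq:inside} follows from~\ref{inv:load} and the stopping rule. For $v\in K$, \eqref{eq:outside} holds because $\kappa(v)\le\delta$. For $v\notin K$, its left side is at most the degree of $v$ at the time of its deletion.

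We perform one round for each remaining value of $i$ down to $0$. There are at least $\delta+1$ of these rounds. In each, choose an independent set $A$ of active vertices greedily along the order. Thus every active vertex outside $A$ has an earlier neighbor in $A$. Every $a\in A$ takes the edges counted by $q(a)$. For heavy vertices this is feasible by \eqref{eq:inside} and \eqref{eq:outside}.

A vertex $v$ gains load only from an earlier neighbor in $A$, and each such neighbor lowers $q(v)$. So \eqref{eq:outside} is preserved. If $v\in R$ is heavy after a round, then it has a neighbor in $A\cap R$, and all its neighbors in $A$ took their edges to $v$. Hence $v$ was heavy and $\ell(v)+q(v)$ dropped, which preserves \eqref{eq:inside}. At the end $i=-1$ and $j=3\delta$, so no vertex of $R$ is heavy.

Let $v\notin R$ be still unsettled. Each round of Step~2 in which $v$ was active lowered $q(v)$ and did not increase $g(v)+q(v)$. Since $q(v)\le\delta$ at the start of the step, $v$ was inactive in some round. Just after the last such round we had $g(v)\le0$. Therefore, at the end,
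\begin{equation}
   g(v)+q(v)\le\delta.
   \label{eq:small-gap}
\end{equation}

\smallskip
\noindent\emph{Completion.} Append the settled vertices to the order. Let $Q_0$ direct every edge toward its earlier end, and partition $V(G)$ into singletons so that earlier vertices have larger rank. Let $v$ be heavy. Then $v\notin R$, $d^+(v)=q(v)$ and $e(v)=b(v)=0$. By \eqref{eq:outside} and \eqref{eq:small-gap},
\[
   \sigma(v)=3\delta-\bigl(g(v)+q(v)\bigr)-\ell(v)\ge\delta.
\]
If $C$ is a nonempty clique of later unsettled neighbors of $v$, then its last vertex $u$ satisfies $|C|\le q(u)\le\delta$. Hence $\omega(v)\le\delta$, and $v$ is safe. Corollary~\ref{cor:completion} completes the proof.
\end{proof}

\subsection{The Heawood bound}

We use two classical facts. By Euler's formula, a graph of Euler genus at most $\gamma$ on $m\ge3$ vertices has at most $3m-6+3\gamma$ edges~\cite{MT}. By the Map Color Theorem~\cite{Ringel}, the complete graph $K_{H(\gamma)}$ has Euler genus at most $\gamma$.

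For the lower bound we exclude small outdegrees by attaching many copies of small graphs. This device is known; see the planar examples of Araujo, Havet, Linhares Sales and Silva~\cite{AHLS} and the forcers of~\cite{CMW,WWY}.

\begin{construction}\label{constr:lower}
To \emph{attach a triangle} to a vertex $u$, add three new vertices that form a $K_4$ with $u$. Start with $K_{H(\gamma)}$, and attach seven \emph{plain} triangles and seven \emph{marked} triangles to each of its vertices. Then attach one further triangle to every vertex of every marked triangle. Call the resulting graph $G_\gamma$. Each new $K_4$ can be drawn inside a face, so $G_\gamma$ has Euler genus at most $\gamma$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Write $H=H(\gamma)$, and let $G$ have Euler genus at most $\gamma$. If $\gamma\le1$, then the $6$-core of $G$ is empty. Theorem~\ref{thm:core} with $\delta=5$ and $n=6$ gives $\pchi(G)\le21\le H+18$.

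Let $\gamma\ge2$, so that $H\ge7$, and let $K$ be the $7$-core of $G$. The number $H+1$ exceeds the larger root of $x(x-7)=6\gamma-12$. Whether or not $K$ is empty, we thus have
\[
   2|E(G[K])|-6|K|\le6\gamma-12<(H+1)(H-6).
\]
Theorem~\ref{thm:core} with $\delta=6$ and $n=H$ gives $\pchi(G)\le H+18$.

Now consider a proper orientation of $G_\gamma$, and suppose that a vertex $u$ of the original clique has outdegree in $[1,6]$. Then some plain triangle and some marked triangle attached to $u$ each send all three of their edges to $u$. The vertices of this plain triangle have degree $3$ and distinct positive outdegrees, so their outdegrees are $1,2,3$.

Let $x$ be a vertex of this marked triangle. It has degree $6$. If its outdegree were at most $3$, then $x$ and the triangle attached to $x$ would have outdegrees $0,1,2,3$. This is impossible, since these four vertices are the tails of at least seven arcs: the six edges among them and $xu$. Hence the marked triangle has outdegrees $4,5,6$. So $u$ has a neighbor with the same outdegree, a contradiction.

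The $H$ vertices of the original clique therefore have distinct outdegrees outside $[1,6]$. At least $H-1$ of these are at least $7$, and the largest is at least $H+5$.
\end{proof}

\subsection{Final remarks}

Following~\cite{WL}, let $f(D)$ be the maximum of $\pchi(G)-\ceil{\mad(G)/2}$ over the graphs that have a $3$-coloring with defect $D$. Theorem~\ref{thm:three} and~\cite[Theorem~1.2]{WL} give
\[
   6D+5\le f(D)\le8D+7+\ceil{\frac{2D+2}{9}}\qquad(D\ge1).
\]
We have not determined the asymptotic coefficient of $f(D)$; it lies between $6$ and $74/9$. For $r$-colorable graphs, Theorem~\ref{thm:many} and~\cite{WWY} place the coefficient of $r$ between $5/2$ and $4$. For surfaces, only the additive term between $5$ and $18$ in Theorem~\ref{thm:surface} remains undetermined.

\end{document}
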